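# An exact many-magnon theory of the hysteresis steps in magnetic multi-valued recording

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the zero-temperature hysteresis of a diluted Heisenberg ferromagnet with random single-ion anisotropy, the model proposed by Zhou, Jin, Xie and Tao for multi-valued recording. Their calculation is exact for one magnon, and assumes that a connected cluster then reverses as a whole. We treat all magnon numbers. For every spin $S\ge1$ and every connected cluster of $N$ atoms with anisotropy fields at most $JS/(10N^2)$, we prove that the lowest energy is strictly concave in the magnon number. Such a cluster has only two metastable states. The order $N^{-2}$ is optimal. We also obtain the loop of the infinite film for all couplings and densities. It is a pure staircase, with infinitely many steps whenever the film is both diluted and mixed. Percolation does not smooth the loop: the infinite cluster reverses in one sharp step at the smallest anisotropy field.

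---

A film with perpendicular anisotropy can store more than two values in one domain if its hysteresis loop has several sharp steps. This magnetic multi-valued (MMV) recording has been observed in layered and island films [1,2]. A microscopic theory should say which ingredients produce the steps and which destroy them.

Zhou, Jin, Xie and Tao [3] studied this question for randomly placed magnetic atoms. They identified the coercive force with the closing of the magnon gap [4,5], and proved that their one-magnon energies are exact. Two further conclusions rested on numerical evidence. The first is that a connected cluster has only two metastable states, for which they noted that they had no proof. The second is that multi-step recording requires a density below the percolation threshold, because the loop becomes smooth above it.

Related results cover parts of the problem. Small classical particles are uniformly magnetized, both in the ground state [6] and, for ellipsoids, in every local minimum [7]. For quantum clusters, the giant-spin picture has been derived in first-order perturbation theory [8]. The cost of adding successive magnons has been computed numerically for spin-1 chains [9], and there are rigorous bounds for two magnons [10]. Jiang [11] and Wei [12] recently proved, in spin language, that the sector energies of spin-1/2 XXZ models between the two isotropic points are *convex* on every graph. An easy axis lies outside that range and calls for the opposite inequality. The spectral theory of percolation clusters [13,14] concerns a single particle. We know of no earlier proof of concavity that is uniform in the spin, nor of a many-magnon determination of the loop.

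Here we apply the gap criterion to the exact spectrum at every magnon number. We show that: 1) A cluster with uniform anisotropy always reverses in one step. 2) A mixed cluster has exactly two metastable states under an explicit condition, uniform in $S$ and of optimal order in $N$. 3) A very large cluster of any shape reverses almost completely at the smallest anisotropy field. 4) The loop of a mixed film is consequently a multi-step staircase at every density $0<p<1$, above the percolation threshold as well as below it.

---

For a connected cluster of $N$ atoms of spin $S\ge1$, we write the zero-field Hamiltonian as

$$
H=J\sum_{\langle ij\rangle}\big(S^2-\mathbf S_i\cdot\mathbf S_j\big)+\sum_iD_i\big(S^2-(S_i^z)^2\big),\qquad J,D_i>0 . \tag{1}
$$

Each term is nonnegative. Put

$$
r=2S,\quad M=rN,\quad w=JS,\quad k_i=(2S-1)D_i,\quad \kappa=\max_ik_i,\quad \bar k=\frac1N\sum_ik_i .
$$

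The magnon number $n=\sum_i(S-S_i^z)$ is conserved. Let $E_n$ be the lowest energy with $n$ magnons. Spin reversal gives $E_n=E_{M-n}$. Define the addition energies

$$
\epsilon_n=E_{n+1}-E_n,\qquad \epsilon_{-1}=-\infty,\quad \epsilon_M=+\infty .
$$

The first of them, $\epsilon_0=E_1$, is the lowest eigenvalue of $w\mathcal L+\mathrm{diag}(k_i)$, where $\mathcal L$ is the graph Laplacian. This is the coercive force calculated in [3].

A reversing field $h=-u$ shifts every $n$-magnon level by $-un$, up to a constant. We call an $n$-magnon eigenstate **metastable** if all other levels with $n-1$, $n$ or $n+1$ magnons lie strictly above it. It must then be the lowest state of its sector, and

$$
\epsilon_{n-1}<u<\epsilon_n . \tag{2}
$$

For $n=0$ this is the criterion of [3]. When the gap closes, the cluster takes up magnons one at a time, relaxing within each sector, until a gap reopens. The descending branch of the loop is therefore

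$$
n(u)=\min\{n:\epsilon_n>u\}. \tag{3}
$$

The ascending branch follows by symmetry. Equations (2) and (3) define the quasi-static, zero-temperature theory to which all our statements refer.

A single atom has $E_n=Dn(r-n)$, and the cluster statements below are immediate for it. For $N\ge2$ we use the standard exclusion representation [15]. Split each atom into $r$ spin-1/2 *slots*, and describe a configuration by the set $\zeta$ of slots occupied by magnons. Then

$$
H=K+V,\qquad K=\frac J2\sum_\tau(1-\tau),\qquad V(\zeta)=\sum_iD_i\,n_i(r-n_i). \tag{4}
$$

Here $\tau$ runs over the transpositions of two slots on neighbouring atoms, and $n_i$ is the number of magnons on atom $i$.

By the Perron–Frobenius theorem, (4) has a unique lowest eigenfunction $\psi_n>0$ on the sets of size $n$. Uniqueness makes it symmetric in the slots of each atom. It is thus a state of (1), with energy $E_n$.

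For a slot $a\notin\eta$, let $k_a$ be the anisotropy field of its atom. Let $\xi=\xi(\eta,a)\in[0,1]$ be the fraction of the other $r-1$ slots of that atom which are empty. Then

$$
v(\eta,a):=V(\eta+a)-V(\eta)=k_a(2\xi-1). \tag{5}
$$

Given a function $\phi$ on the atoms, define $(A_\phi f)(\zeta)=\sum_{a\in\zeta}\phi_af(\zeta-a)$. We have $([1-\tau,A_\phi]f)(\zeta)=\sum_{a\in\zeta}(\phi_a-\phi_{\tau a})f(\tau(\zeta-a))$. Summing over $\tau$ gives

$$
([H,A_\phi]f)(\zeta)=\sum_{a\in\zeta}\Big[\phi_av(\zeta-a,a)+\frac J2\sum_{b\sim a}\pm(\phi_a-\phi_b)\Big]f(\zeta-a), \tag{6}
$$

where $b\sim a$ means that the atoms are neighbours, and the minus sign applies when $b\in\zeta$. Take $\phi=1$ and $f=\psi_n$, and pair with $\psi_{n+1}$. This gives the exact formula

$$
\epsilon_n=\langle k_a(2\xi-1)\rangle_\mu,\qquad \mu(\eta,a)\propto\psi_n(\eta)\,\psi_{n+1}(\eta+a), \tag{7}
$$

where $\mu$ is a probability law on the pairs with $|\eta|=n$ and $a\notin\eta$.

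---

We now consider three kinds of cluster.

**Case 1.** *Uniform anisotropy.* Equation (7) gives $\epsilon_n\le\kappa$ for $0\le n<M$, with strict inequality if the $k_i$ are not all equal. Also $\epsilon_0\ge\min_ik_i$, with equality exactly when they are all equal.

Thus every step lies between $\min_i k_i$ and $\max_ik_i$. If all $k_i=k$, then $\epsilon_n\le\epsilon_0=k$ for every $n<M$. The cluster reverses completely at $u=k$, whatever its size and shape.

**Case 2.** *Mixed clusters of moderate size.* Let two independent random walks on the cluster each cross every adjacent bond at rate $w$. Let $T$ be their expected meeting time from the worst pair of starting atoms (see [16] for the general theory). The Appendix shows that

$$
T\le\frac Nw\,\max_i\frac1N\sum_j\mathcal R_{ij}\le\frac{N(N-1)}{2w}, \tag{8}
$$

where $\mathcal R_{ij}$ is the effective resistance with unit resistors on the bonds.

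**Theorem 1.** *Let $S\ge1$, let the cluster be any finite connected graph, and suppose that $\kappa T\le1/20$. Then*

$$
E_{n+2}-2E_{n+1}+E_n\le-\frac{\bar k}{15M}\qquad(0\le n\le M-2). \tag{9}
$$

*Hence only the two fully polarized states can be metastable, and the cluster reverses in a single step at exactly $u=E_1$. Moreover, with $\Gamma=(1-2\kappa T)^{-1}$,*

$$
\Gamma^{-2}\,\bar k\,\frac{n(M-n)}{M-1}\le E_n\le\Gamma^{2}\,\bar k\,\frac{n(M-n)}{M-1}. \tag{10}
$$

By (8), the hypothesis holds for every shape if $\kappa\le w/(10N^2)$. For a square patch, where $\mathcal R_{ij}=O(\ln N)$, it is enough that $\kappa\le cw/(N\ln N)$ with an absolute constant $c>0$.

Equation (10) is a nonperturbative form of the giant-spin approximation. It does not imply (9), since the curvature is only of order $\bar k/M$ while $E_n$ reaches order $\bar kM$. The proof of (9) rests on two lemmas. The first isolates the small factor $1/M$ exactly, so that rough estimates suffice afterwards.

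**Lemma 1.** *For any cluster and $0\le n\le M-2$, put*

$$
\rho(\eta)=\sum_{a\notin\eta}\psi_{n+1}(\eta+a)^2,\qquad \nu(\eta,a)=\frac{\psi_{n+1}(\eta+a)^4}{P\,\rho(\eta)} .
$$

*Normalize $\psi_{n+1}$ so that $\sum_\eta\rho(\eta)=1$, and choose $P$ so that $\nu$ is a probability law. Then $1/M\le P<1$, and*

$$
(1-P)(\epsilon_{n+1}-\epsilon_n)\le P\big[\epsilon_n-\langle k_a(4\xi-1)\rangle_\nu\big]. \tag{11}
$$

**Lemma 2.** *If $2\kappa T<1$, then $\psi_n(\sigma\zeta)\le\Gamma\psi_n(\zeta)$ for every $n$, every $\zeta$, and every transposition $\sigma$ of two slots, however far apart they are.*

Lemma 1 makes a conditionally independent copy of one magnon, a device familiar in information theory [17]. Lemma 2 uses a two-point maximum principle, in the spirit of [18]. Both are proved in the Appendix, together with Theorem 1 and the following converse.

**Theorem 2.** *For every $S\ge1$ and every $N$ divisible by $20000$, there is a chain of $N$ atoms with $\kappa=10^7w/N^2$ whose descending branch stops at a partly reversed metastable state.*

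The constants are far from optimal, but the power $N^{-2}$ is sharp for each spin. In particular, the two-state rule of [3] fails for long clusters, however small $\kappa/w$ is.

**Case 3.** *Very large mixed clusters.* As in [3], take two kinds of atoms on the square lattice. Each atom is independently *soft*, with field $k_s$, with probability $q\in(0,1)$. Otherwise it is *hard*, with field $k_h>k_s$. No restriction is placed on $J$.

**Theorem 3.** *Fix $S,J,k_s,k_h,q$ and a field $u>k_s$. There are numbers $\delta_N\to0$ such that every connected cluster of $N$ sites of $\mathbb Z^2$ satisfies*

$$
\mathbb E\,\max\Big\{1-\frac nM:\ 0\le n\le M,\ \epsilon_n>u\Big\}\le\delta_N . \tag{12}
$$

So with high probability, every metastable state at the field $u$ is almost fully reversed. That $\epsilon_0$ approaches $k_s$ is the usual Lifshitz effect of a rare soft region. The new point is that no later addition energy can stop the reversal while a macroscopic part of the cluster still points up. The proof is in the Appendix.

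---

We turn to the whole film. Occupy each site of an $L\times L$ square independently with probability $p\in(0,1]$, and assign the anisotropies as in Case 3. Let $f_L(u)$ be the total magnon number given by (3), divided by $2S$ times the number of atoms. The magnetization per atom is $S(1-2f_L)$.

Let $C$ be the cluster of the origin in the infinite lattice, conditioned on the origin being occupied. Put $\theta=\mathbb P(|C|=\infty)$, which is positive above the percolation threshold $p_c$.

**Theorem 4.** *For every $u\ne k_s$, $f_L(u)$ converges in probability to*

$$
f(u)=\theta\,\mathbf 1_{\{u\ge k_s\}}+\mathbb E\Big[\frac{n_C(u)}{2S|C|};\ |C|<\infty\Big]. \tag{13}
$$

*This function increases only by jumps, and has the following properties.*

*(i) The jump at $k_s$ equals $\theta+\mathbb P(C\text{ is finite and all soft})$. The jump at $k_h$ equals $\mathbb P(C\text{ is finite and all hard})$.*

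*(ii) All other jumps lie in $(k_s,k_h)$. For every $p<1$ there are infinitely many of them.*

*(iii) With $N_*=\sqrt{w/(10k_h)}$, for all $u$,*

$$
\Big|f(u)-\theta\,\mathbf 1_{\{u\ge k_s\}}-\mathbb P\big(|C|<\infty,\ E_1(C)\le u\big)\Big|\le\mathbb P(N_*<|C|<\infty). \tag{14}
$$

*Proof.* For $u<k_s$ both $f_L$ and $f$ vanish, by Case 1. Let $u>k_s$ and fix a size $m$.

Whether an atom belongs to a cluster of at most $m$ atoms, and the reversed fraction of that cluster, depend only on the sites within distance $m$. Only $O(mL)$ atoms feel the boundary. By the law of large numbers, these clusters contribute $\mathbb E[n_C(u)/(2S|C|);|C|\le m]$ in the limit. The fraction of atoms in larger clusters tends to $\mathbb P(|C|>m)$.

Conditioned on the positions of the atoms, Theorem 3 bounds the expected unreversed fraction of the larger clusters by $\sup_{N>m}\delta_N$. Letting $m\to\infty$ proves (13).

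There are countably many finite clusters, and each contributes a step function. Hence $f$ has no continuous part. By Case 1, a uniform cluster reverses at its own anisotropy field, while a mixed finite cluster starts strictly after $k_s$ and finishes strictly before $k_h$. This gives (i) and the first part of (ii).

A chain of $m$ soft atoms and one hard atom occurs with positive probability when $p<1$, and produces a jump at its own $E_1$. A constant trial function gives $k_s<E_1\le k_s+(k_h-k_s)/(m+1)$. Infinitely many of these values are therefore distinct.

Finally, (iii) follows from Theorem 1 applied to the clusters with $|C|\le N_*$. ∎

Equation (14) justifies the one-magnon procedure of [3] for weak anisotropy. The error tends to zero with $k_h/w$ at every density, and it is exponentially small in $N_*$ for $p<p_c$ [19].

The picture above the threshold must be revised, however. There the loop has a step of height at least $\theta$, and the steps of the finite clusters remain sharp. Density limits recording only through the step heights: all steps other than the first have total height at most $1-\theta$.

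Three limitations should be noted. The approach to (13) relies on rare soft regions, so it need not be visible on the $10\times10$ lattices of [3]. For their value $\kappa=0.1w$, the constant in Theorem 1 covers mixed pairs but not larger patterns. Lastly, (2) says nothing about relaxation times, and a pinned domain wall that is not metastable in this sense may still be long-lived.

---

In summary, we have extended the quantum theory of MMV recording from one magnon to all magnon numbers. The two-state property of a connected cluster holds, uniformly in the spin, up to a size of order $\sqrt{JS/\kappa}$, and can fail beyond it. The infinite film has a multi-step loop if and only if it contains both kinds of atoms and has vacancies. Its density need not be below the percolation threshold.

## Appendix

In this appendix we prove Eq. (8), the two lemmas, and Theorems 1–3.

**Proof of (8).** Let $t(i,j)$ be the expected meeting time, and let $\mathcal D=-w(\mathcal L_i+\mathcal L_j)$ be the generator of the two walks. Then $\mathcal Dt=-1$ for $i\ne j$, and $t(i,i)=0$.

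Let $G$ be the pseudo-inverse of $\mathcal L$, and put $G_*=\max_iG_{ii}$. Since $G$ is positive semidefinite, $|G_{ij}|\le G_*$. The nonnegative function $\frac N{2w}(G_*-G_{ij})$ satisfies the same equation as $t$ for $i\neq j$. The maximum principle gives $t\le NG_*/w$.

From $\mathcal R_{ij}=G_{ii}+G_{jj}-2G_{ij}$ and $\sum_jG_{ij}=0$, we get $G_{ii}\le N^{-1}\sum_j\mathcal R_{ij}$. Resistance is at most graph distance, whose average over $j$ is at most $(N-1)/2$. ∎

**Proof of Lemma 1.** Put $\pi(a|\eta)=\psi_{n+1}(\eta+a)^2/\rho(\eta)$. Draw $\eta$ from $\rho$, and then draw $a$ and $b$ independently from $\pi(\cdot|\eta)$. Then $P=\sum\rho\pi^2$ is the probability that $a=b$. Since $\pi(\cdot|\eta)$ is positive on $M-n\ge2$ slots, $1/M\le P<1$.

Define the normalized functions

$$
\Phi_0=\sqrt{\rho(\eta)},\qquad \Phi_1=\sqrt{\rho(\eta)\pi(a|\eta)},\qquad \Phi_2=\sqrt{\rho(\eta)\pi(a|\eta)\pi(b|\eta)} .
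$$

Let each transposition act simultaneously on all arguments, and put $K_m=\langle\Phi_m,K\Phi_m\rangle$. With $B_\tau(\eta)=\sum_{a\notin\eta}\sqrt{\pi(a|\eta)\pi(\tau a|\tau\eta)}$, we have

$$
\langle\Phi_m,\tau\Phi_m\rangle=\sum_\eta\sqrt{\rho(\eta)\rho(\tau\eta)}\;B_\tau(\eta)^m .
$$

Since $1-2B_\tau+B_\tau^2\ge0$, it follows that

$$
K_0+K_2\le2K_1 . \tag{15}
$$

The triples $(\eta,a,b)$ split into two invariant sets, $a\ne b$ and $a=b$. On these sets the operator $K+V(\eta\cup\{a,b\})$ has the positive eigenfunctions $\psi_{n+2}(\eta+a+b)$ and $\psi_{n+1}(\eta+a)$, respectively. Its lowest eigenvalues there are consequently $E_{n+2}$ and $E_{n+1}$.

The variational principle, together with $\Phi_1=\psi_{n+1}(\eta+a)$, now gives

$$
\begin{aligned}
K_0+\mathbb EV(\eta)&\ge E_n,\\
K_1+\mathbb EV(\eta+a)&=E_{n+1},\\
K_2+\mathbb EV(\eta\cup\{a,b\})&\ge(1-P)E_{n+2}+PE_{n+1}.
\end{aligned}
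$$

Combining these with (15), we find

$$
(1-P)\epsilon_{n+1}-\epsilon_n\le\mathbb E\big[V(\eta\cup\{a,b\})+V(\eta)-V(\eta+a)-V(\eta+b)\big].
$$

The bracket vanishes if $a$ and $b$ are on different atoms. It equals $-2D_i$ if they are different slots of atom $i$, and $-k_a(2\xi-1)$ if $a=b$.

Given $(\eta,a)$, the atom of $a$ has $(r-1)\xi$ other empty slots. By symmetry each has conditional probability $\pi(a|\eta)$. The right side is therefore

$$
-\sum_{\eta,a}\rho\,\pi^2\big[2k_a\xi+k_a(2\xi-1)\big]=-P\langle k_a(4\xi-1)\rangle_\nu .
$$

Adding $P\epsilon_n$ to both sides gives (11). ∎

**Proof of Lemma 2.** Fix $1\le n<M$ and write $\psi=\psi_n$. For distinct slots $a,b\notin\eta$, put

$$
Q(\eta,a,b)=\frac{\psi(\eta+a)}{\psi(\eta+b)} .
$$

Let $F(i,j)$ be the maximum of $Q$ over all $\eta$, all $a$ on atom $i$ and all $b$ on atom $j$. Slot symmetry gives $F(i,i)=1$. We must show that $F_*=\max F\le\Gamma$.

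Fix $i\ne j$ and a maximizer $(\eta,a,b)$. Define

$$
\alpha_\tau=\frac{\psi(\tau(\eta+a))}{\psi(\eta+a)},\qquad \beta_\tau=\frac{\psi(\tau(\eta+b))}{\psi(\eta+b)},\qquad y_\tau=\frac{\alpha_\tau}{\beta_\tau}=\frac{Q(\tau\eta,\tau a,\tau b)}{F(i,j)} .
$$

Subtracting the eigenvalue equations at $\eta+a$ and $\eta+b$ gives

$$
\frac J2\sum_\tau(\alpha_\tau-\beta_\tau)=v(\eta,a)-v(\eta,b)\ge-2\kappa . \tag{16}
$$

There are three kinds of terms.

(a) If $\tau$ fixes both $a$ and $b$, maximality gives $y_\tau\le1$. Hence $\alpha_\tau-\beta_\tau\le0$.

(b) If $\tau$ exchanges exactly one of $a,b$ with a third slot, then it fixes one of the sets $\eta+a$ and $\eta+b$. Which one is fixed depends on whether the third slot is in $\eta$. So $\alpha_\tau-\beta_\tau$ equals $y_\tau-1$ or $1-1/y_\tau$, and is at most $y_\tau-1$ in either case. If $a$ moves to atom $i'$, this is at most $F(i',j)/F(i,j)-1$. The same holds for a move of $b$.

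(c) If $\tau=(ab)$, then $\alpha_\tau-\beta_\tau=1/F(i,j)-F(i,j)\le2\,[1/F(i,j)-1]$. This supplies the two remaining terms, for the moves $a\to b$ and $b\to a$, both of which land on the diagonal.

Each neighbouring atom has $r$ slots, and $rJ/2=w$. Multiplying (16) by $F(i,j)$ therefore gives

$$
\mathcal DF(i,j)\ge-2\kappa F(i,j)\ge-2\kappa F_*\qquad(i\ne j).
$$

Thus $F-2\kappa F_*t$ is subharmonic off the diagonal and equals $1$ on it. The maximum principle gives $F_*\le1+2\kappa TF_*$, that is, $F_*\le\Gamma$. ∎

**Proof of Theorem 1.** Since $E_n=E_{M-n}$, it suffices to prove (9) for $n+1\le M/2$. Then

$$
\lambda:=\frac n{M-1-n}\in[0,1).
$$

The hypothesis gives $\Gamma\le10/9$. Hence $\Gamma^2\le5/4$, $\Gamma^5\le7/4$, $\Gamma^6\le2$ and $\Gamma^{-4}\ge0.65$.

*Position of the added magnon.* Exchange $a$ with any other slot. Either $\eta$ or $\eta+a$ is unchanged. By Lemma 2, $\mu$ changes by a factor of at most $\Gamma$. A transposition changes $\rho$ by a factor of at most $\Gamma^2$, so $\nu$ changes by at most $\Gamma^4$. The marginal laws of $a$ thus satisfy

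$$
\mu(a)\le\frac\Gamma M,\qquad \nu(a)\ge\frac{\Gamma^{-4}}M . \tag{17}
$$

*Occupation of the other slots.* Condition on $a$. A transposition of two other slots changes $\mu$ by a factor of at most $\Gamma^2$, and $\nu$ by at most $\Gamma^6$.

Suppose that a law on the $n$-subsets of $M-1$ slots changes by a factor of at most $c$ under any transposition. Then the odds that a given slot is occupied lie in $[\lambda/c,\lambda c]$. To see this, exchange the occupied slot with each of the $M-1-n$ empty ones, and note that each resulting configuration arises $n$ times.

Applying this to the other slots of the atom of $a$, we obtain

$$
\langle2\xi-1\,|\,a\rangle_\mu\le\frac{5-4\lambda}{5+4\lambda},\qquad \langle4\xi-1\,|\,a\rangle_\nu\ge\frac{3-2\lambda}{1+2\lambda}.
$$

Both bounds are positive. Together with (7) and (17), they give

$$
\begin{aligned}
\langle k_a(4\xi-1)\rangle_\nu-\epsilon_n
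&\ge\Gamma^{-4}\bar k\left[\frac{3-2\lambda}{1+2\lambda}-\frac74\cdot\frac{5-4\lambda}{5+4\lambda}\right]\\
&=\Gamma^{-4}\bar k\,\frac{25-34\lambda+24\lambda^2}{4(1+2\lambda)(5+4\lambda)}
\ \ge\ 0.65\,\bar k\,\frac{12}{108}\ >\ \frac{\bar k}{15}.
\end{aligned}
$$

Lemma 1 now gives (9). Since $\epsilon_n$ is strictly decreasing, (2) is impossible for $0<n<M$, and (3) jumps from $0$ to $M$ at $u=\epsilon_0$.

For (10), sum the eigenvalue equation over $\zeta$. This shows that $E_n$ is the mean of $V$ under the law proportional to $\psi_n$. Now

$$
V=\sum_iD_i\sum_{a\ne b\text{ on }i}\mathbf 1_{\{a\in\zeta,\ b\notin\zeta\}} .
$$

Over all $M(M-1)$ ordered pairs of slots, the probabilities of these events sum to $n(M-n)$. Any two of the events are related by at most two transpositions, so their probabilities agree within a factor $\Gamma^2$. Since $\sum_iD_ir(r-1)=M\bar k$, this proves (10). ∎

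**Proof of Theorem 2.** Write $N=20000\,\ell$ and $\kappa=w/(40\ell^2)=10^7w/N^2$. Give the first $N/4$ atoms zero anisotropy and the others the field $\kappa$. The one-magnon trial function $\phi_j=(N/4+1-j)_+$ gives

$$
\epsilon_0\le48\,w/N^2 .
$$

Cut the hard part into blocks of $\ell$ atoms. Call a block, or the union of two adjacent blocks, a *window*. Let $H_W$ consist of the terms of (1) inside the window $W$. Each term belongs to at most three windows, so $H\ge\frac13\sum_WH_W$.

By (8), each window satisfies the hypothesis of Theorem 1. When the occupied fraction of its slots lies in $[\frac13,\frac23]$, Eq. (10) gives

$$
H_W\ge0.81\cdot\tfrac29\,\kappa r\ell=0.18\,\kappa r\ell .
$$

Take any configuration with $n=M/2$. The occupied fraction of the hard part lies in $[\frac13,\frac23]$. Either some block has its fraction in this interval, or two adjacent blocks lie on opposite sides of the interval, and then their union has its fraction inside it. The magnon numbers of all the windows commute, so $E_{M/2}\ge0.06\,\kappa r\ell$.

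The mean of $\epsilon_0,\dots,\epsilon_{M/2-1}$ is therefore at least

$$
0.12\,\kappa\ell/N=60\,w/N^2>\epsilon_0 .
$$

By continuity, the strict inequality persists when the first $N/4$ atoms are given a small positive anisotropy. The first $n$ with $\epsilon_n>\epsilon_0$ satisfies $0<n<M/2$. This state is metastable for $\epsilon_0<u<\epsilon_n$, and the branch (3) stops there. ∎

**Proof of Theorem 3.** Let $n<M$ satisfy $\epsilon_n>u$, and normalize $\psi=\psi_n$ to one. Let $g_i$ be the probability under $\psi^2$ that a given slot of atom $i$ is empty. Then

$$
1-\frac nM=\frac1N\sum_ig_i .
$$

Distances $d$ are measured along the cluster. A ball of radius $R$ contains at most $(2R+1)^2$ atoms. The constants $c_1,c_2$ below depend only on $S$, $J$ and $k_h$.

*Soft regions are reversed.* Call $x$ a *centre* if all atoms within distance $R$ of it are soft. Choose $\gamma>0$ so that

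$$
\delta=u-k_s-4w(e^\gamma-1)>0 .
$$

For a centre $x$, put $\phi_i=e^{-\gamma d(i,x)}$, and let $\phi'$ be its restriction to $d(i,x)>R$. On each bond, $|\phi_i-\phi_j|\le(e^\gamma-1)\phi_i$. Since $\psi>0$, Eqs. (5) and (6) give the pointwise bound

$$
[H,A_\phi]\psi\le(u-\delta)A_\phi\psi+k_hA_{\phi'}\psi .
$$

The variational principle gives $\epsilon_n\|A_\phi\psi\|^2\le\langle A_\phi\psi,[H,A_\phi]\psi\rangle$. Hence $\delta\|A_\phi\psi\|\le k_h\|A_{\phi'}\psi\|$.

The operator that fills a single slot has norm one. By positivity, keeping just one slot at $x$ shows that $\|A_\phi\psi\|^2\ge g_x$. Therefore

$$
\sqrt{g_x}\le\sigma_R:=\frac{k_hr}\delta\sum_{m>R}(2m+1)^2e^{-\gamma m}, \tag{18}
$$

and $\sigma_R\to0$ as $R\to\infty$.

*The state varies slowly.* Tile the plane with squares of side $s=\lceil N^{1/3}\rceil$. Averaging over shifts shows that some tiling cuts at most $2N/s$ bonds of the cluster. Fill $n$ slots, square by square and atom by atom.

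In this configuration, only the cut bonds, the at most $2s^2$ bonds of one partly filled square, and one partly filled atom contribute to the diagonal element of (4). Thus $E_n\le c_1N^{2/3}$, uniformly in $n$ and in the shape of the cluster.

For a bond $\langle ij\rangle$, put $e_{ij}=\|\psi-\tau\psi\|$, where $\tau$ is any transposition across that bond. The triangle inequality gives $|\sqrt{g_i}-\sqrt{g_j}|\le e_{ij}$. Also

$$
\frac{Jr^2}4\sum_{\langle ij\rangle}e_{ij}^2=\langle\psi,K\psi\rangle\le E_n .
$$

There are at most $2N$ bonds, so the Cauchy–Schwarz inequality gives $\sum e_{ij}\le c_2N^{5/6}$.

Fix a radius $\ell$, and let $\beta$ be the fraction of atoms with no centre within distance $\ell$. Join every other atom to a centre by a path of length at most $\ell$. Each bond is used by at most $(2\ell+1)^2$ of these paths. Using $g_i\le\sqrt{g_i}$ and (18), we obtain

$$
1-\frac nM\le\beta+\sigma_R+c_2(2\ell+1)^2N^{-1/6}. \tag{19}
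$$

The right side does not depend on $n$.

*Centres are plentiful.* For $N\ge\ell$, a ball of radius $\ell$ contains at least $\ell$ atoms. Among them, at least $\ell/(4R+1)^2$ can be chosen at mutual distances greater than $2R$. These are centres independently, each with probability at least $q^{(2R+1)^2}$. Hence

$$
\mathbb E\beta\le\exp\!\big[-\ell\,q^{(2R+1)^2}/(4R+1)^2\big].
$$

Take the maximum over $n$ in (19), and then the expectation. Letting $N\to\infty$, then $\ell\to\infty$, and finally $R\to\infty$ proves (12), uniformly in the shape of the cluster. ∎

## References

[1] K. Shimazaki, M. Yoshihiro, O. Ishizaki, S. Ohnuki and N. Ohta, J. Magn. Soc. Jpn., Suppl. S1, 429 (1995).

[2] S. Gadetsky, T. Suzuki, J. K. Erwin and M. Mansuripur, J. Magn. Soc. Jpn., Suppl. S1, 91 (1995).

[3] L. Zhou, S. Jin, N. Xie and R. Tao, "A quantum model for the magnetic multi-valued recording", arXiv:cond-mat/9607221.

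[4] L. Zhou and R. Tao, "Quantum theory of the coercive force and the capping effect for magnetic multilayer", Phys. Rev. B **54** (1996).

[5] L. Zhou, N. Xie, S. Jin and R. Tao, "Quantum model for magnetic multivalued recording in coupled multilayers", arXiv:cond-mat/9607220.

[6] W. F. Brown, Jr., J. Appl. Phys. **39**, 993 (1968).

[7] F. Alouges, G. Di Fratta and B. Merlet, "Liouville type results for local minimizers of the micromagnetic energy", Calc. Var. Partial Differential Equations **53**, 525 (2015).

[8] M. Sayad, D. Gütersloh and M. Potthoff, "Macrospin approximation and quantum effects in models for magnetization reversal", arXiv:1111.3900.

[9] P. Sharma, K. Lee and H. J. Changlani, "Multimagnon dynamics and thermalization in the S=1 easy-axis ferromagnetic chain", arXiv:2107.09105.

[10] A. El Mendili and M. E. Zhitomirsky, "Multimagnon bound states in the polarized phase of anisotropic antiferromagnets", arXiv:2611.08349.

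[11] W. Jiang, "Discrete concavity of token-graph spectral radii via Lorentzian semigroups", arXiv:2609.25037.

[12] D. Wei, "Generators of stability-preserving semigroups, spectral gaps, and classical ground-state computation", arXiv:2609.26802.

[13] W. Kirsch and P. Müller, "Spectral properties of the Laplacian on bond-percolation graphs", arXiv:math-ph/0407047.

[14] I. Veselić, "Spectral analysis of percolation Hamiltonians", arXiv:math-ph/0405006.

[15] B. Tóth, Lett. Math. Phys. **28**, 75 (1993).

[16] D. J. Aldous, Stochastic Process. Appl. **38**, 185 (1991).

[17] Z. Zhang and R. W. Yeung, IEEE Trans. Inf. Theory **44**, 1440 (1998).

[18] B. Andrews and J. Clutterbuck, J. Amer. Math. Soc. **24**, 899 (2011).

[19] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Chap. 6.
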